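# Polynomial-Delay Enumeration of Maximal $k$-Defective Cliques for Unbounded $k$

Claude

*Autonomous unpublished manuscript*

## Abstract

A $k$-defective clique is a vertex set with at most $k$ missing edges. Known algorithms for listing the maximal ones are optimal only in the worst case, or output-sensitive only for small $k$, or quasi-polynomial in the number of outputs. We show that they can be listed with polynomial delay when $k$ is part of the input. The delay is $O(k(\delta+k^2)\,n(n+m))$ on a graph with $n$ vertices, $m$ edges and degeneracy $\delta$. The total time is therefore within a fixed polynomial factor of the output size on every input.

The method extends to arbitrary nonnegative weights on vertices and pairs, which gives polynomial delay for quadratic knapsack inequalities and for maximal cliques in uncertain graphs. For any fixed number of inequalities of fixed degree with nonnegative coefficients, we obtain incremental polynomial time. Under the Exponential Time Hypothesis, neither restriction can be dropped. Finally, maximal *connected* $k$-defective cliques cannot be listed in output-polynomial time unless P = NP.

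## 1 Introduction

Dense subgraphs represent communities in social networks and protein complexes in biological networks. Since measured networks miss edges, cliques are often replaced by relaxed cliques. One of the most direct relaxations is the *$k$-defective clique* of Yu et al. [21], a set of vertices in which at most $k$ pairs are non-adjacent. This paper concerns listing all inclusion-maximal $k$-defective cliques.

Two kinds of guarantee are classical for ordinary cliques. A *worst-case optimal* algorithm matches the largest possible output. A *polynomial-delay* algorithm, such as that of Tsukiyama et al. [18], spends polynomial time per solution, so it matches the actual output of every instance up to a polynomial factor. We ask whether the second guarantee survives when arbitrarily many edges may be missing.

*Existing algorithms and limitations.* Jang, Nam, Park and Kim [12] gave a branch-and-bound algorithm with $O(3^{n/3}n^k)$ search nodes. They proved that this matches the worst-case number of solutions for constant $k$. Such a bound does not relate the time spent on a graph to the number of solutions of that graph. Its dependence on $k$ is also an obstacle when $k$ grows [19].

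Dai et al. [6] gave a reverse-search algorithm whose delay is polynomial when $k$ is a constant. The standard route to such results [15, 4] adds a vertex $v$ to a known solution $S$ and lists all solutions inside $S\cup\{v\}$. This cannot take polynomial time for unbounded $k$. If $S$ is a clique on $2k$ vertices and $v$ is isolated, then $\binom{2k}{k}$ of these solutions contain $v$.

For unbounded $k$, the best output-sensitive guarantee we know is incremental *quasi-polynomial* time. It follows from the work of Boros, Gurvich, Khachiyan and Makino [3] on partial transversals, which reduces the problem to hypergraph dualization. Dualization has recently been shown to need superpolynomial time under the Exponential Time Hypothesis (ETH) [14], so a polynomial bound cannot be expected from a general dualization algorithm.

**Table 1.** Guarantees for maximal $k$-defective clique enumeration.

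| Algorithm | Guarantee |
|---|---|
| Jang et al. [12] | total time $O(m\,3^{n/3}n^k)$ |
| Dai et al. [6], reverse search | polynomial delay for constant $k$ |
| Boros et al. [3] | incremental quasi-polynomial time for all $k$ |
| This paper | delay $O(k(\delta+k^2)\,n(n+m))$ for all $k\ge1$ |

*Contributions.*

- We list maximal $k$-defective cliques with polynomial delay when $k$ is part of the input (Section 3). The main tool is an exchange technique that replaces the exponentially many ways of inserting a vertex by the removal of two arcs from a circle.
- We extend this to one inequality $\sum_v w_vx_v+\sum_{u<v}w_{uv}x_ux_v\le k$ with arbitrary nonnegative weights (Section 4). This generalizes the classical polynomial-delay results for both cliques [18] and knapsacks [15]. It also covers maximal cliques in uncertain graphs [17].
- For any fixed number of such inequalities of any fixed degree, we improve incremental quasi-polynomial time [3, 9] to incremental polynomial time (Section 5).
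- We show that these results cannot be extended in several natural directions (Section 6).

The results are theoretical, and we report no experiments. Our algorithms store the solutions they have found, and they list maximal sets of all sizes. Section 6 explains why a lower bound on the size cannot be imposed output-sensitively.

## 2 Preliminaries

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and $m$ edges. Its *degeneracy* $\delta$ is the largest minimum degree of a subgraph. We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$.

**Definition 2.1 (Budget).** A *budget of degree $r$* consists of a number $k\ge0$ and weights $w(e)\ge0$ on the nonempty sets $e\subseteq V$ with $|e|\le r$. The *cost* of $S\subseteq V$ and the *load* of $u\in S$ are
$$f(S)=\sum_{e\subseteq S}w(e),\qquad \ell_S(u)=f(S)-f(S-u)=\sum_{u\in e\subseteq S}w(e).$$
The set $S$ *satisfies* the budget if $f(S)\le k$. Given one or more budgets, a set is *feasible* if it satisfies all of them. A *solution* is an inclusion-maximal feasible set.

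For $k$-defective cliques there is one budget of degree two, with weight 1 on non-adjacent pairs and weight 0 elsewhere. Then $f(S)$ counts the missing edges of $S$, and $\ell_S(u)$ counts the non-neighbors of $u$ in $S$.

We use two properties throughout.

**Property 2.1 (Monotonicity).** If $A\subseteq B$, then $f(A)\le f(B)$, and $\ell_A(u)\le\ell_B(u)$ for all $u\in A$.

**Property 2.2 (Removal).** If $Y\subseteq S$, then
$$\frac1r\sum_{y\in Y}\ell_S(y)\ \le\ f(S)-f(S\setminus Y)\ \le\ \sum_{y\in Y}\ell_S(y).$$

The first property holds because the weights are nonnegative. The second holds because every $e\subseteq S$ that meets $Y$ is counted between 1 and $r$ times in the sum of loads.

The procedure `extend`$(X)$ scans $V$ once and adds to a feasible set $X$ each vertex whose addition keeps the current set feasible. By Property 2.1, it returns a solution containing $X$.

**Definition 2.2 (Witness).** Let $\mathcal S$ be a nonempty list of solutions. A set is *covered* if it is contained in a member of $\mathcal S$. A *witness* is an inclusion-minimal feasible set that is not covered.

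A solution missing from $\mathcal S$ is uncovered, so it contains a witness. Conversely, extending any uncovered feasible set gives a new solution. A witness $Q$ is nonempty, and $Q-u$ is covered for every $u\in Q$.

### 2.1 Problem Statements

**Maximal $k$-Defective Clique Enumeration.** Given $G$ and an integer $k\ge1$, list every maximal $k$-defective clique exactly once.

**Budgeted Enumeration.** Given $c$ budgets of degree at most $r$, each specified by its bound and its nonzero weights, list every solution exactly once.

The *delay* is the longest time before the first output, between two outputs, or after the last one. An algorithm runs in *incremental polynomial time* if, after $N$ outputs, it produces another or stops in time polynomial in $N$ and the input size. It is *output-polynomial* if its total time is polynomial in the input and output sizes.

### 2.2 Related Works

*Relaxed cliques.* Maximal $k$-plexes can be listed with polynomial delay for constant $k$ [1]. Jiddou and Manoussakis [13] give fixed-parameter output-sensitive bounds for large $k$-plexes and extend their framework to defective cliques. For uncertain graphs, Mukherjee et al. [17] give an $O(n2^n)$-time algorithm, and Dai et al. [7] give pivot-based algorithms.

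*Monotone inequalities.* Budgeted Enumeration can be solved in incremental quasi-polynomial time [3, 2, 9] using the dualization algorithm of Fredman and Khachiyan [10]. Polynomial bounds are classical for one linear budget [15] and for one budget of fixed degree with $k=0$ [18, 8].

*Ideas we borrow.* The traversal in Section 3.1 is an instance of proximity search [5]. Inserting the lightest element last is the idea behind the knapsack algorithm in [15]. Intersecting a bounded number of known solutions, as in Section 5, is in the spirit of Eiter and Gottlob [8]. That section also uses the method of conditional expectations. To our knowledge, the exchange techniques and the repair lemma are new.

## 3 A New Polynomial-Delay Algorithm

### 3.1 A Lightest-Vertex-Last Approach

Consider a single budget. When we insert $v$ into a solution $S$, we need not find all solutions inside $S+v$. It is enough to cover the feasible subsets in which $v$ is a lightest vertex.

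**Definition 3.1 (Exchange family).** Let $S$ be a solution and $v\notin S$. A *target* is a feasible set $Q\subseteq S+v$ such that $v\in Q$ and $\ell_Q(v)\le\ell_Q(u)$ for all $u\in Q$. An *exchange family* for $(S,v)$ is a family of feasible sets such that every target is contained in one of its members.

**Algorithm 1** (Traversal)

1. Insert `extend`$(\emptyset)$ into a queue and into a dictionary.
2. While the queue is not empty, remove its first element $S$, output $S$, and execute Line 3.
3. For each $v\notin S$ and each $X$ in an exchange family for $(S,v)$, compute $T=$ `extend`$(X)$. If $T$ is not in the dictionary, insert it into the queue and the dictionary.

**Lemma 3.1.** *Algorithm 1 outputs every solution exactly once.*

*Proof.* Only solutions enter the queue, and each enters at most once. Suppose that the final list $\mathcal S$ of outputs is incomplete. Let $Q$ be a witness and let $v$ minimize $\ell_Q(v)$. Some $S\in\mathcal S$ contains $Q-v$, and $v\notin S$ because $Q$ is uncovered. Thus $Q$ is a target for $(S,v)$. When $S$ was processed, Line 3 produced a solution containing $Q$. That solution belongs to $\mathcal S$, a contradiction. ∎

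It remains to construct small exchange families.

### 3.2 A New Exchange Technique for Defective Cliques

Suppose that $v$ has load $d\ge1$ in an unknown target $Q$. Every vertex of $Q$ then has load at least $d$, so we may discard the vertices of $S+v$ with smaller load. Suppose that $D$ non-neighbors of $v$ remain. Exactly $d$ of them lie in $Q$, and guessing them would cost $\binom Dd$ trials.

Two observations make this guess unnecessary. Removing a set of these non-neighbors saves at least $(d+1)/2$ missing edges per removed vertex, so we need to remove only about a $2/(d+1)$ fraction of them. Moreover, $d$ points cut a circle into only $d$ gaps, so two arcs can supply this fraction while avoiding $Q$.

**Lemma 3.2 (Two arcs).** *Place $D$ points on a circle and mark $d$ of them, where $1\le d\le D$. Let $L=\lceil 2(D-d)/(d+1)\rceil$. There are two disjoint arcs, of $\lceil L/2\rceil$ and $\lfloor L/2\rfloor$ consecutive points, that contain no marked point. Arcs may be empty.*

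*Proof.* Put $x=2(D-d)/(d+1)$, so that $L-1<x\le L$. The marked points cut the unmarked ones into gaps of sizes $g_1\ge\dots\ge g_d\ge0$, with sum $D-d$. Hence
$$g_1\ge\lceil (D-d)/d\rceil\ge\lceil x/2\rceil=\lceil L/2\rceil.$$
If $g_1\ge L$, both arcs fit in the largest gap. This always happens when $d=1$. If $d\ge2$ and $g_2\ge\lfloor L/2\rfloor$, we use the two largest gaps. In the remaining case,
$$D-d\le (L-1)+(d-1)(\lfloor L/2\rfloor-1)<x+(d-1)\frac x2=D-d,$$
which is impossible. ∎

**Algorithm 2** (Exchange family for defective cliques)

1. Report the set consisting of $v$ and its neighbors in $S$.
2. For $d=1,\dots,k$:
   - (a) Let $A=\{y\in S:\ell_{S+v}(y)\ge d\}$. Let $B$ be the set of non-neighbors of $v$ in $A$, and let $D=|B|$. If $D<d$, skip this value of $d$.
   - (b) Place $B$ on a circle in any order, and let $L=\lceil 2(D-d)/(d+1)\rceil$.
   - (c) For each union $Y$ of two disjoint arcs with $\lceil L/2\rceil$ and $\lfloor L/2\rfloor$ vertices, put
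   $$X=(A\setminus Y)+v,\qquad Z=\{x\in X:\ell_X(x)\ge d\}.$$
   Report $Z-z$ for every $z\in Z$. Also report $Z$ if it is feasible.

**Example 3.1.** Let $k=12$, let the missing edges of $S$ form a cycle $y_1\cdots y_{12}$, and let $v$ be isolated. The target $Q=\{v,y_1,y_2\}$ has $d=2$, so $D=12$ and $L=7$. Suppose the circle is in index order. The choice $Y=\{y_3,\dots,y_9\}$ gives $Z=\{v,y_{10},y_{11},y_{12},y_1,y_2\}$, which has nine missing edges and contains $Q$.

### 3.3 Theoretical Analysis

We first prove correctness and then count the reported sets.

**Lemma 3.3.** *Algorithm 2 reports an exchange family for $(S,v)$. Moreover, $|Z|\le2k+2$ in every execution of Line 2(c).*

*Proof.* The set in Line 1 has no missing edge outside $S$, so it is feasible. Consider Line 2(c). Every $y\in Y$ has at least $d$ non-neighbors in $S+v$, one of which is $v$. Thus $\ell_S(y)\ge d-1$. By Properties 2.1 and 2.2,
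$$f(A\setminus Y)\le f(S\setminus Y)\le k-\frac{L(d-1)}2.$$
Since $\ell_X(v)=D-L$, we obtain
$$f(X)\le k+D-\frac{L(d+1)}2\le k+d.$$
For $z\in Z$, it follows that $f(Z-z)\le f(X)-\ell_X(z)\le k$. So every reported set is feasible. Also $d|Z|\le\sum_{x\in X}\ell_X(x)=2f(X)\le2(k+d)$, which gives $|Z|\le2k+2$.

Now let $Q$ be a target and put $d=\ell_Q(v)\le k$. If $d=0$, the set in Line 1 contains $Q$. Otherwise, consider iteration $d$. Each $y\in Q-v$ has $\ell_{S+v}(y)\ge\ell_Q(y)\ge d$, so $Q-v\subseteq A$. In particular, $B$ contains exactly $d$ vertices of $Q$.

By Lemma 3.2, some choice of $Y$ avoids these vertices. For this choice $Q\subseteq X$, and Property 2.1 gives $Q\subseteq Z$. If $Z=Q$, then $Z$ is feasible and is reported. Otherwise $Z-z\supseteq Q$ for any $z\in Z\setminus Q$. ∎

**Lemma 3.4.** *Algorithm 2 reports $O(k(\delta+k^2))$ sets.*

*Proof.* Deleting one endpoint of each missing edge of $S$ leaves a clique, so $|S|\le\delta+k+1$. For $d=1$ we have $L=D-1$, and the sets $Y$ are just the $D\le|S|$ sets $B-y$. We generate them directly.

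For $d\ge2$ we have $D(d-1)\le\sum_{y\in B}\ell_S(y)\le2k$. There are therefore at most $D^2\le4k^2/(d-1)^2$ pairs of arcs. The sum of these bounds over $d\ge2$ is less than $7k^2$. Each $Y$ produces at most $2k+3$ sets by Lemma 3.3. ∎

**Theorem 3.1.** *The maximal $k$-defective cliques of a graph can be listed with delay $O(k(\delta+k^2)\,n(n+m))$.*

*Proof.* Run Algorithm 1 with Algorithm 2. Lemmas 3.1 and 3.3 give correctness.

The load of $x$ in $X$ equals $|X|-1$ minus the number of neighbors of $x$ in $X$. Hence all loads in a set can be computed in $O(n+m)$ time. By maintaining neighbor counts, `extend` runs in the same time. We store the dictionary as a trie of characteristic vectors, so each access takes $O(n)$ time.

Between two outputs we process one solution $S$. This involves fewer than $n$ vertices $v$ and, by Lemma 3.4, $O(k(\delta+k^2))$ sets for each of them. ∎

For $k\ge\binom n2$ the only solution is $V$, so the delay is bounded by a polynomial in $n$ alone. A graph with $N$ solutions is processed in time $O(k(\delta+k^2)\,n(n+m)N)$ and space $O(m+nN)$. Up to a fixed polynomial factor, the algorithm is thus worst-case optimal for every $k$ and every class of graphs. It also finds a maximum $k$-defective clique in polynomial time whenever $N$ is polynomial.

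## 4 Weighted Defective Cliques

We now allow one arbitrary budget of degree two. A target may contain many vertices joined to $v$ by small weights, so the number of gaps is no longer bounded. We handle this by sorting the vertices by their weight to $v$.

### 4.1 Trimming

The following operation replaces the last step of Algorithm 2 and does not need to know $d$. We state it for any degree, since Section 5 uses it too. For sets $F$ and $X$, let $\operatorname{trim}_F(X)$ consist of the at most $2|X|$ sets
$$X-z\quad\text{and}\quad\{x\in X: x\in F\text{ or }\ell_X(x)\ge\ell_X(z)\},\qquad z\in X.$$

**Lemma 4.1.** *Suppose that $F\subsetneq Q\subseteq X$ and that $\ell_Q(x)\ge d$ for all $x\in Q\setminus F$. Then $\operatorname{trim}_F(X)$ contains either $Q$ itself or a set $X'\supseteq Q$ with $f(X')\le f(X)-d$.*

*Proof.* Choose $z\in Q\setminus F$ minimizing $\ell_X(z)$. The second set defined by $z$ contains $Q$. If it is not equal to $Q$, it has a vertex $x\notin Q$. Then $\ell_X(x)\ge\ell_X(z)\ge\ell_Q(z)\ge d$, and $X'=X-x$ works. ∎

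### 4.2 A Weighted Exchange Technique

**Algorithm 3** (Exchange family for one budget of degree two)

1. For each of the at most $n$ distinct sets $A=\{y\in S:\ell_{S+v}(y)\ge\theta\}$, $\theta\in\mathbb R$, sort $A$ by nonincreasing $w(\{v,y\})$ and execute Line 2.
2. For each union $Y$ of a prefix and two intervals of this order, each possibly empty, report the feasible members of $\operatorname{trim}_\emptyset((A\setminus Y)+v)$.

**Lemma 4.2.** *Algorithm 3 reports an exchange family for $(S,v)$.*

*Proof.* Let $Q$ be a target, put $d=\ell_Q(v)$, and take $\theta=d$. As before, $Q-v\subseteq A$. By Lemma 4.1, it suffices to find $Y$ such that $X=(A\setminus Y)+v$ contains $Q$ and has $f(X)\le k+d$.

Let $p_1,\dots,p_s$ be the vertices of $Q-v$ in sorted order, and put $w_i=w(\{v,p_i\})$. Then $\sum_iw_i\le d$. These vertices cut $A\setminus Q$ into gaps $\Gamma_0,\dots,\Gamma_s$, where $\Gamma_0$ precedes $p_1$ and $\Gamma_i$ immediately follows $p_i$. For $i\ge1$, every $y\in\Gamma_i$ has $w(\{v,y\})\le w_i$.

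If $s\le2$, take $Y$ to be the union of all gaps, so that $X=Q$. Otherwise let $\Gamma_a$ and $\Gamma_b$ be the two largest of $\Gamma_1,\dots,\Gamma_s$, and put
$$Y=\Gamma_0\cup\Gamma_a\cup\Gamma_b,\qquad g=\min(|\Gamma_a|,|\Gamma_b|).$$
Each gap outside $Y$ has at most $g$ vertices. Hence
$$\ell_X(v)\le d+\sum_{i\notin\{0,a,b\}}|\Gamma_i|\,w_i\le d+g(d-w_a-w_b).$$
For $i\in\{a,b\}$ and $y\in\Gamma_i$, we have $\ell_S(y)=\ell_{S+v}(y)-w(\{v,y\})\ge d-w_i\ge0$. Properties 2.1 and 2.2 give
$$f(A\setminus Y)\le f(S\setminus(\Gamma_a\cup\Gamma_b))\le k-\frac g2(2d-w_a-w_b)\le k-g(d-w_a-w_b).$$
Adding the last two displayed bounds gives $f(X)\le k+d$. ∎

**Theorem 4.1.** *The solutions of one budget of degree two can be listed with a delay of $O(n^{10})$ operations. The weights are accessed only by forming and comparing sums of $O(n^2)$ input numbers.*

*Proof.* Run Algorithm 1 with Algorithm 3. There are $O(n)$ choices each for $v$, for $A$, for the prefix, and for the trimmed set. There are $O(n^4)$ choices for the two intervals. Each resulting set is constructed, tested and extended in $O(n^2)$ operations. ∎

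In an *uncertain graph*, each edge $e$ is present independently with probability $p(e)$. For $0<\alpha\le1$, an *$\alpha$-clique* is a vertex set that is a clique with probability at least $\alpha$ [17].

**Corollary 4.1.** *The following can be listed with polynomial delay, with all thresholds part of the input:*

1. *the maximal $\alpha$-cliques of an uncertain graph with rational probabilities;*
2. *the maximal vertex sets of a bipartite graph that miss at most $k$ edges between the two sides;*
3. *the minimal vertex sets that cover edges of total weight at least $t$ in a graph with nonnegative edge weights.*

*Proof.* For (1), give each pair of probability zero the probability $\alpha/2$, which does not change the $\alpha$-cliques. Put $w(e)=-\log p(e)$ and $k=-\log\alpha$. Comparing sums of these numbers amounts to comparing products of rationals, which takes polynomial time.

For (2), give weight 1 to the missing edges between the sides. For (3), let $W$ be the total edge weight. If $t>W$, there is nothing to list. Otherwise take the complements of the solutions for $k=W-t$. ∎

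## 5 Several Budgets and Higher Degree

We now consider $c$ budgets $f_j(S)\le k_j$ of degree at most $r$, with rational data. Write $\ell^j$ for the load in budget $j$. This setting includes defective cliques in uniform hypergraphs, multilayer graphs with one budget per layer, and complements of partial transversals in hypergraphs of bounded rank.

We are given a list $\mathcal S$ of $N\ge1$ solutions and seek an uncovered feasible set. We first enclose a witness in a set that is nearly feasible, and then repair the violated budgets one at a time.

### 5.1 Enclosing a Witness

Put $h=44cr^2$. We test all sets of at most $h$ vertices directly. For the analysis, we may then fix a witness $Q$ with $|Q|>h$.

For each $j$, let $F_j$ consist of $h$ vertices of $Q$ with the smallest loads $\ell_Q^j$, and let $d_j$ be the largest of these $h$ loads. The vertices of $Q\setminus F_j$ thus have load at least $d_j$. For each $u\in F_1\cup\dots\cup F_c$, choose $S_u\in\mathcal S$ containing $Q-u$. Let
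$$M_0=\bigcap_u\,(S_u+u).$$
Then $Q\subseteq M_0$, and $M_0-u\subseteq S_u$ is feasible for each such $u$. The algorithm tries all choices of the sets $F_j$ and $S_u$. There are at most $(nN)^{ch}$ of them.

The next lemma bounds the excess cost in terms of the load carried by vertices outside $Q$.

**Lemma 5.1.** *Let $Q\subseteq M\subseteq M_0$ and $t_j=f_j(M)-k_j$. Then*
$$h(t_j-d_j)\le r\sum_{y\in M\setminus Q}\ell^j_M(y).$$

*Proof.* For $u\in F_j$, the set $M-u$ is feasible, so $t_j\le\ell^j_M(u)$. Sum this over $F_j$. The sets $e\subseteq Q$ contribute at most $hd_j$, and every other $e\subseteq M$ is counted at most $r$ times. Hence $ht_j\le hd_j+r(f_j(M)-f_j(Q))$. Now apply Property 2.2. ∎

### 5.2 Repairing a Budget

The repair step rests on a dichotomy. Either a random deletion reveals a new solution, or the relevant deletions are few enough to try them all.

**Lemma 5.2 (Repair).** *There is a procedure that takes $\mathcal S$, the sets $F_j$ and an infeasible set $M$, and runs in time $(2N)^{O(cr)}$ times a polynomial in the input size. It returns either an uncovered feasible set or a family of subsets of $M$. In the latter case, if $Q\subseteq M\subseteq M_0$ and the sets $F_j$ are as above, some member of the family contains $Q$ and violates fewer budgets than $M$.*

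*Proof.* Let $\Lambda$ be the set of violated budgets, and put $t_j=f_j(M)-k_j>0$ for $j\in\Lambda$. Let $K=4cr$ and $\lambda=\lceil\log_2N\rceil+1$. For $y\in M$ define
$$a_j(y)=\min\Big\{1,\frac{\ell^j_M(y)}{t_j}\Big\},\qquad \mu(y)=\max_{j\in\Lambda}a_j(y),\qquad p(y)=2^{-\lceil\lambda\mu(y)\rceil}.$$
Extend $a_j$ and $\mu$ to sets by summation. For $j\in\Lambda$ and $Y\subseteq M$, Property 2.2 gives:

- (i) If $M\setminus Y$ satisfies budget $j$, then $a_j(Y)\ge1$.
- (ii) If $a_j(Y)\ge r$, then $M\setminus Y$ satisfies budget $j$.

**Case I: $\sum_{y}p(y)a_j(y)\ge K$ for every $j\in\Lambda$.** For $Y\subseteq M$, put
$$\Phi(Y)=\big|\{S\in\mathcal S:M\setminus S\subseteq Y\}\big|+2^r\sum_{j\in\Lambda}\ \prod_{y\in Y}\Big(1-\frac{a_j(y)}2\Big).$$
Let $Y$ contain each $y$ independently with probability $p(y)$. For $S\in\mathcal S$, the set $M\cap S$ is feasible, so $\mu(M\setminus S)\ge1$ by (i). Thus $\Pr[M\setminus S\subseteq Y]\le2^{-\lambda}$. The $j$th product has expectation $\prod_y(1-p(y)a_j(y)/2)\le e^{-K/2}$. Since $2cr\ge c+r$,
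$$\mathbb E\,\Phi(Y)\le N2^{-\lambda}+c\,2^re^{-2cr}\le\tfrac12+ce^{-c}(2/e)^r<1.$$

Conditional expectations of $\Phi$ are sums of products of rationals and can be computed exactly. Fixing the vertices one at a time, we find deterministically a set $Y$ with $\Phi(Y)<1$.

The first term of $\Phi(Y)$ is then zero, so $M\setminus Y$ is uncovered. Since $2^{-a}\le1-a/2$ on $[0,1]$, we also have $2^{r-a_j(Y)}<1$ for all $j\in\Lambda$. By (ii) and Property 2.1, $M\setminus Y$ is feasible. We return it.

**Case II: $\sum_yp(y)a_j(y)<K$ for some $j\in\Lambda$.** Fix this $j$. Sort the vertices with $\mu(y)>0$ by nonincreasing ratio $a_j(y)/\mu(y)$. Cut this order into intervals $I_1,\dots,I_s$, closing an interval as soon as its sum of $p(y)\mu(y)$ reaches $K$. Each interval has sum less than $K+1\le5cr$. Put $I_i^+=\{y\in I_i:\lambda\mu(y)>1\}$. We return the following sets:

- (a) all sets obtained from $M$ by one or two applications of $\operatorname{trim}_{F_j}$, using budget $j$;
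- (b) all sets $M\setminus(Z+z)$, where for some $i$ we have $Z\subseteq I_i^+$, $z\in I_i^+$ and $\mu(Z)<cr$.

*Size of the family.* There are $O(n^2)$ sets of type (a). For type (b), fix $i$. On $I_i^+$ we have $p(y)\ge2^{-2\lambda\mu(y)}$, so each admissible $Z$ has $\prod_{y\in Z}p(y)\ge2^{-2\lambda cr}$. On the other hand,
$$\sum_{Z\subseteq I_i^+}\prod_{y\in Z}p(y)\le\exp\Big(\sum_{y\in I_i^+}p(y)\Big)\le\exp\Big(\lambda\sum_{y\in I_i^+}p(y)\mu(y)\Big)\le e^{5\lambda cr}.$$
There are therefore at most $(4e^5)^{\lambda cr}=(2N)^{O(cr)}$ admissible sets $Z$. They are closed under taking subsets, so backtracking lists them in polynomial time per set.

*Correctness.* Assume that $Q\subseteq M\subseteq M_0$, and put $J=M\setminus Q$. No subset of $M$ violates a budget outside $\Lambda$. So it suffices to find a member that contains $Q$ and satisfies some budget in $\Lambda$.

If $t_j\le2d_j$, at most two applications of Lemma 4.1 give such a member of type (a). If $a_j(y)=1$ for some $y\in J$, then $M-y$ is such a member. Otherwise $t_j-d_j>t_j/2$, and $a_j(y)=\ell_M^j(y)/t_j$ for all $y\in J$. Lemma 5.1 then gives
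$$a_j(J)>\frac h{2r}=22cr.$$

Let $\rho_i\le1$ be the largest ratio $a_j(y)/\mu(y)$ in $I_i$. For $i<s$, the sorting implies $\sum_{y\in I_i}p(y)a_j(y)\ge K\rho_{i+1}$. The assumption of Case II now gives $\sum_{i\ge2}\rho_i<1$. Consequently,
$$22cr<a_j(J)\le\sum_i\rho_i\,\mu(J\cap I_i)\le2\max_i\mu(J\cap I_i).$$

Choose $i$ with $\mu(J\cap I_i)>11cr$. Every vertex of $I_i\setminus I_i^+$ has $p(y)=1/2$, so $\mu(I_i\setminus I_i^+)<10cr$. It follows that $\mu(J\cap I_i^+)>cr$. Collecting vertices of $J\cap I_i^+$ one at a time, we reach $Z$ and $z$ with $\mu(Z)<cr\le\mu(Z+z)$.

Since $\mu\le\sum_{j'\in\Lambda}a_{j'}$, some $j'\in\Lambda$ has $a_{j'}(Z+z)\ge r$. By (ii), the set $M\setminus(Z+z)$ satisfies budget $j'$. It contains $Q$ and is of type (b). ∎

**Theorem 5.1.** *For fixed $c$ and $r$, the solutions of $c$ budgets of degree at most $r$ can be listed in incremental polynomial time. Given $N\ge1$ solutions, we can find another, or decide that none exists, in time $(2nN)^{O(c^2r^2)}$ times a polynomial in the input size.*

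*Proof.* The first solution is `extend`$(\emptyset)$. Given $\mathcal S$, test the sets of at most $h$ vertices, and then try every choice from Section 5.1. Starting from $M_0$, apply Lemma 5.2 recursively to infeasible sets, to depth at most $c$. Test each feasible set encountered, and extend it if it is uncovered.

Suppose that $\mathcal S$ is incomplete and that the initial test finds nothing. Consider the correct choice for a witness $Q$. Either Lemma 5.2 returns an uncovered feasible set, or some branch keeps $Q$ and reaches a feasible set within $c$ steps. That set is uncovered because it contains $Q$. So if the search finds nothing, $\mathcal S$ is complete.

There are at most $(nN)^{ch}$ initial choices. Each recursion has depth at most $c$ and branching $n^{O(1)}(2N)^{O(cr)}$. This gives the time bound. ∎

## 6 Limits of Output-Sensitive Enumeration

*Degree and number of budgets.* Let $\mathcal H$ be a hypergraph with nonempty edges. The complements of its minimal transversals are the solutions of the single budget with weight 1 on each hyperedge and $k=0$. They are also the solutions of the linear budgets $|S\cap e|\le|e|-1$, $e\in\mathcal H$.

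Kobayashi, Kurita and Wasa [14] proved that, under ETH, minimal transversals cannot be listed in output-polynomial time. Hence Theorem 5.1 fails under ETH if $r$ is unbounded, even with $c=1$. It also fails if $c$ is unbounded, even with $r=1$.

Mary [16] proved that, under the Strong Exponential Time Hypothesis, minimal transversals cannot be listed with polynomial delay when hyperedges have size at most four. Under that hypothesis, Theorem 4.1 therefore does not extend to degree four.

*Size thresholds.* The formulation in [12] asks only for solutions with at least $q$ vertices. Deciding whether one exists is NP-hard [20], so that version has no output-polynomial algorithm unless P = NP. Our algorithm can filter by size, but its running time then still depends on the number of all solutions.

*Connectivity.* One might instead try to exclude uninteresting solutions by requiring connectivity. This also destroys tractability.

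**Theorem 6.1.** *Unless P = NP, no output-polynomial algorithm lists the maximal connected $k$-defective cliques when $k$ is part of the input. This holds even for split graphs.*

*Proof.* We reduce from Exact Cover by 3-Sets [11]. The input is a set $U$ of size $3t$ and a family $\mathcal F$ of $s$ triples. We may assume that $s>t\ge2$ and that every element lies in some triple.

Let $W$ be a set of $3ts$ new vertices, and put $I=U\cup W$. Define a graph on $V=I\cup\mathcal F$ in which $I$ is independent and $\mathcal F$ is a clique. Each triple is adjacent to its three elements and to all of $W$, so it has exactly $3t-3$ non-neighbors. Set
$$k=\binom{|I|}2+(3t-3)t.$$

Since $s>t$, the set $V$ misses more than $k$ edges. For $x\in I$, the set $V-x$ is connected. It misses at most $\binom{|I|}2-(|I|-1)+(3t-3)s\le k$ edges. Thus the $|I|$ sets $V-x$ are maximal connected $k$-defective cliques.

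A further maximal one exists if and only if some connected $k$-defective clique contains $I$. Such a set contains at most $t$ triples. Connectivity forces these triples to cover $U$, so they form an exact cover. Conversely, $I$ together with an exact cover is a connected $k$-defective clique.

Run an output-polynomial algorithm for the time it is allowed when there are $|I|$ solutions. An exact cover exists if and only if the algorithm has not stopped with exactly $|I|$ outputs. This decides the instance in polynomial time. ∎

## 7 Conclusion

Maximal $k$-defective cliques can be listed with polynomial delay however many edges may be missing, and the same holds with arbitrary nonnegative weights. Any fixed number of budgets of fixed degree admits incremental polynomial time.

Two questions remain open here. The first is whether polynomial delay can be combined with polynomial space for unbounded $k$. The second is whether polynomial delay is possible for one budget of degree three, which is unresolved even for $k=0$ [16].

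## References

[1] D. Berlowitz, S. Cohen, B. Kimelfeld. Efficient enumeration of maximal $k$-plexes. SIGMOD, 2015.

[2] E. Boros, K. Elbassioni, V. Gurvich, L. Khachiyan, K. Makino. Dual-bounded generating problems: All minimal integer solutions for a monotone system of linear inequalities. *SIAM J. Comput.* 31(5), 2002.

[3] E. Boros, V. Gurvich, L. Khachiyan, K. Makino. Dual-bounded generating problems: Partial and multiple transversals of a hypergraph. *SIAM J. Comput.* 30(6), 2001.

[4] S. Cohen, B. Kimelfeld, Y. Sagiv. Generating all maximal induced subgraphs for hereditary and connected-hereditary graph properties. *J. Comput. Syst. Sci.* 74(7), 2008.

[5] A. Conte, R. Grossi, A. Marino, T. Uno, L. Versari. Proximity search for maximal subgraph enumeration. *SIAM J. Comput.* 51(5), 2022.

[6] Q. Dai, R.-H. Li, M. Liao, G. Wang. Maximal defective clique enumeration. *Proc. ACM Manag. Data* 1(1), 2023.

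[7] Q. Dai, R.-H. Li, M. Liao, H. Chen, G. Wang. Fast maximal clique enumeration on uncertain graphs: A pivot-based approach. SIGMOD, 2022.

[8] T. Eiter, G. Gottlob. Identifying the minimal transversals of a hypergraph and related problems. *SIAM J. Comput.* 24(6), 1995.

[9] K. Elbassioni. Dual bounded generation: Polynomial, second-order cone and positive semidefinite matrix inequalities. arXiv:2407.02201, 2024.

[10] M. Fredman, L. Khachiyan. On the complexity of dualization of monotone disjunctive normal forms. *J. Algorithms* 21(3), 1996.

[11] M. Garey, D. Johnson. *Computers and Intractability.* Freeman, 1979.

[12] J. Jang, Y. Nam, K. Park, H. Kim. Efficient defective clique enumeration and search with worst-case optimal search space. *Proc. ACM Manag. Data* 3(6), 2025.

[13] M. Jiddou, G. Manoussakis. Efficient enumeration of $k$-plexes and $k$-defective cliques. IPEC, 2025.

[14] Y. Kobayashi, K. Kurita, K. Wasa. An ETH-based quasipolynomial lower bound for Dualization. arXiv:2610.11473, 2026.

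[15] E. Lawler, J. K. Lenstra, A. Rinnooy Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. *SIAM J. Comput.* 9(3), 1980.

[16] A. Mary. Lower bounds for minimal-transversal enumeration of bounded-dimension hypergraphs and the maximum minimal hitting set problem. arXiv:2610.28012, 2026.

[17] A. P. Mukherjee, P. Xu, S. Tirthapura. Mining maximal cliques from an uncertain graph. ICDE, 2015.

[18] S. Tsukiyama, M. Ide, H. Ariyoshi, I. Shirakawa. A new algorithm for generating all the maximal independent sets. *SIAM J. Comput.* 6(3), 1977.

[19] K. Yang, K. Yu, S. Liu, Z. Gu. Revisiting the maximum defective clique problem: Faster branching and a tighter upper bound. arXiv:2605.16948, 2026.

[20] M. Yannakakis. Node- and edge-deletion NP-complete problems. STOC, 1978.

[21] H. Yu, A. Paccanaro, V. Trifonov, M. Gerstein. Predicting interactions in protein networks by completing defective cliques. *Bioinformatics* 22(7), 2006.
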